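\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ep}{\varepsilon}
\let\phi\varphi
\let\pa\partial
\let\<\langle
\let\>\rangle

\begin{document}

\title[Local deformations on non-compact manifolds]{Removing harmonic spinors by local deformations on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a connected Riemannian spin manifold, compact or not. We prove that a generic change of $g$ on an arbitrarily small open set makes the $L^2$-kernel of the Dirac operator as small as any such change can make it. In dimensions $3,5,6,7$ mod $8$ the kernel disappears. Nothing is assumed about the geometry at infinity or about the essential spectrum.
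\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a connected Riemannian spin manifold of dimension $n\geq 2$, without boundary. We write $D^g$ for the closure in $L^2$ of the Dirac operator on compactly supported complex spinors. If $g$ is complete, then $D^g$ is self-adjoint and its kernel is the space of all square integrable harmonic spinors, see \cite[Chapter II, \S 5]{LM}. For even $n$ the operator has two chiral parts $(D^g)^\pm$.

When $M$ is compact, the index theorem gives
\begin{equation}\label{bound}
\dim\ker D^g\geq
\begin{cases}
|\widehat A(M)| &\text{if } n\equiv 0 \bmod 4,\\
1 &\text{if } n\equiv 1\bmod 8 \text{ and }\alpha(M)\neq0,\\
2 &\text{if } n\equiv 2\bmod 8 \text{ and }\alpha(M)\neq0,\\
0 &\text{otherwise.}
\end{cases}
\end{equation}
Equality holds for generic metrics. This is due to Maier \cite{Ma} for $n\leq4$, to B\"ar and Dahl \cite{BD} for simply connected manifolds with $n\geq5$, and to Ammann, Dahl and Humbert \cite{ADH1} in general. In \cite{ADH2} the same three authors showed that equality can be reached by changing a given metric in an arbitrarily small ball. More recently Ammann and Dahl \cite{AD} proved that the metrics with equality form a connected set if $n=2,4$.

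For non-compact manifolds, the results we know of concern Fredholm operators. Ruberman and Saveliev \cite{RS} determine when a generic end-periodic metric has a Fredholm Dirac operator. Dahl and Gro\ss e \cite{DG} show that, for a fixed cylindrical end, invertibility is generic as soon as it holds for one metric. On a general manifold, however, zero may lie in the essential spectrum and the kernel may be infinite-dimensional. Then there need not be an index, and neither bordism nor the perturbation theory of isolated eigenvalues applies.

In this note we remove the compactness hypothesis from the theorem of \cite{ADH2}, without putting any other hypothesis in its place. Let $U\subset M$ be open with compact closure. Let $\cR(M,U,g)$ be the space of smooth metrics $\tilde g$ such that $\tilde g-g$ is a $C^\infty$-limit of tensors with compact support in $U$. If $U$ is a small ball, these are just the metrics equal to $g$ outside $U$. With the $C^\infty$-topology this is a Baire space, and \emph{generic} refers to a countable intersection of open dense subsets. We put
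\[
a(M,U,g):=\min\{\dim\ker D^{\tilde g}\mid \tilde g\in\cR(M,U,g)\}\in\{0,1,\dots,\infty\}
\]
and call a metric in $\cR(M,U,g)$ \emph{$D$-minimal} if it attains this minimum.

\begin{theorem}\label{main}
Let $(M,g)$ be a connected Riemannian spin manifold of dimension $n\geq2$, not necessarily compact or complete. Let $U$ be a non-empty connected open subset with compact closure. Then a generic metric $\tilde g\in\cR(M,U,g)$ is $D$-minimal and satisfies
\begin{equation}\label{shape}
\begin{cases}
\ker D^{\tilde g}=0 &\text{if } n\equiv 3,5,6,7\bmod 8,\\
\dim\ker D^{\tilde g}\leq1 &\text{if } n\equiv 1\bmod 8,\\
\dim\ker D^{\tilde g}\leq2 &\text{if } n\equiv 2\bmod 8,\\
\ker (D^{\tilde g})^+=0 \text{ or } \ker (D^{\tilde g})^-=0 &\text{if } n\equiv 0\bmod 4.
\end{cases}
\end{equation}
\end{theorem}

On a compact manifold \eqref{shape} is equivalent to equality in \eqref{bound}. So \eqref{shape} is sharp, and Theorem~\ref{main} contains the theorem of \cite{ADH2}. Our proof uses neither surgery nor bordism theory.

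As in \cite{Ma,AD}, we start from the variation formula of Bourguignon and Gauduchon \cite{BG}. It shows that harmonic spinors which survive all small deformations have vanishing energy-momentum tensor. There are two new ingredients. The first is Proposition~\ref{local}, which says that for a generic metric this condition has only the obvious local solutions, in every dimension. Its proof combines a count of transcendence degrees with the commutator argument familiar from control theory \cite{Ch}. It gives \eqref{shape}. The second is Proposition~\ref{fredholm}, which derives a semi-Fredholm property from the mere persistence of a harmonic spinor. A kernel which cannot be removed by small deformations is therefore caused by an index, and then large deformations cannot remove it either.

If the operator is Fredholm from the start, the minimum is the expected one.

\begin{corollary}
Assume in addition that $g$ is complete and that $0$ is not in the essential spectrum of $D^g$. Then $a(M,U,g)$ is the right hand side of \eqref{bound}, with $\widehat A(M)$ and $\alpha(M)$ replaced by the analytic indices of $D^g$. The $D$-minimal metrics are $C^1$-open and $C^\infty$-dense in $\cR(M,U,g)$.
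\end{corollary}

Indeed, the operators $D^{\tilde g}$ are then Fredholm and depend continuously on $\tilde g$ in the $C^1$-topology. So their indices are constant and the dimension of the kernel is upper semicontinuous. Outside the Fredholm case we do not claim openness, and for $n\equiv0,1,2,4\bmod 8$ we do not decide whether $a(M,U,g)$ can depend on $U$.

\section{Preliminaries}

We abbreviate $\cR=\cR(M,U,g)$, write $\|\cdot\|$ for the $L^2$-norm, and write $j^l\phi=(\phi,\nabla\phi,\dots,\nabla^l\phi)$ for the $l$-jet formed with $g$. By \emph{unique continuation} we mean that, for a smooth metric on a connected manifold, a non-zero harmonic spinor has no zero of infinite order \cite{Ar}.

\subsection{Real spinors}\label{real}

Let $V$ be an irreducible real module of the Clifford algebra $\Cl_n=\Cl_n^0\oplus\Cl_n^1$, with a Euclidean product for which the generators $e_j$, $e_j^2=-1$, are skew. The complex spinor module is $V$ if $n\equiv1,\dots,5\bmod 8$ and $V\otimes\C$ otherwise. From now on spinors are sections of the bundle associated to $V$. By \cite[Chapter I, \S\S 4--5]{LM} there are three cases.

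\begin{itemize}
\item[(I)] $n\equiv3,5,6,7\bmod 8$. Here $V$ is irreducible under $\Cl_n^0$. We set $S=S'=V$.
\item[(II)] $n\equiv0,4\bmod 8$. Here $V=S\oplus S'$ is the sum of the eigenspaces of $e_1\cdots e_n$, taken in either order. Both are irreducible under $\Cl_n^0$.
\item[(III)] $n\equiv1,2\bmod 8$. Put $\K=\R$ if $n\equiv1$ and $\K=\C$ if $n\equiv2$. Then $V=S\oplus S'$ is a graded module over $\K$, and $\Cl_n^0$ acts on $S$ as $\mathrm{End}_\K(S)$. There is an orthogonal $\K$-antilinear map $J$ commuting with $\Cl_n$, with $J^2=-1$ and $JS=S'$.
\end{itemize}

Let $T^g$ be the part of $D^g$ mapping $S$-spinors to $S'$-spinors. In case (III) we have $\ker D^g=\ker T^g\oplus J\ker T^g$, and \eqref{shape} means $\dim_\K\ker T^{\tilde g}\leq1$.

A monomial $e_I$ of odd degree is symmetric if $|I|\equiv3\bmod4$ and skew otherwise. In case (III), put $b_A(\phi,\chi)=\<A\phi,J\chi\>$ for $A\in\Cl_n^1$. These forms are exactly the real parts of the $\K$-bilinear forms on $S$, and $b_{A^*}(\phi,\chi)=-b_A(\chi,\phi)$. Hence the symmetric $A\in\Cl_n^1$ give the real parts of all alternating forms.

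\subsection{Changing the metric}

Let $\gamma$ be a metric in $\cR$, or a $C^2$-metric which is a $C^2$-limit of such. We identify its spinors with those of $g$ as in \cite{BG}, including the square root of the ratio of the volume forms so that the identification is unitary on $L^2$. Then $D^\gamma-D^g$ is a first order operator which vanishes outside $U$, and its coefficients are smooth functions of the $1$-jet of $\gamma$. By the interior elliptic estimate all $D^\gamma$ have the same domain and equivalent graph norms, and $D^\gamma$ depends continuously on $\gamma\in C^1$ as an operator from this domain to $L^2$. Since closed subspaces are weakly closed, we get
\begin{equation}\label{closed}
\gamma_j\to\gamma\text{ in }C^1,\quad \phi_j\in\ker D^{\gamma_j},\quad \phi_j\rightharpoonup\phi \text{ in }L^2
\quad\Longrightarrow\quad \phi\in\ker D^\gamma .
\end{equation}

The energy-momentum tensor of two spinors, formed with the metric $\gamma$, is
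\[
Q(\phi,\psi)(X,Y)=\tfrac14\<X\cdot\nabla_Y\phi+Y\cdot\nabla_X\phi,\psi\>+\tfrac14\<\phi,X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi\>.
\]
Let $h$ be a compactly supported symmetric $2$-tensor. If $\gamma$ is smooth and $\phi,\psi$ are harmonic near the support of $h$, the variation formula of \cite{BG} gives
\begin{equation}\label{variation}
\frac{d}{d\tau}\Big|_{\tau=0}\int\<D^{\gamma+\tau h}\phi,\psi\>=-\frac12\int\<h,Q(\phi,\psi)\>\,dv^\gamma .
\end{equation}
The choice of identification does not matter here. Another choice changes the derivative of the operator by a commutator with $D^\gamma$, which does not contribute.

\subsection{Stable metrics}

Let $\Pi^\gamma$ be the orthogonal projection onto $\ker D^\gamma$. It preserves $S$-spinors. We call $g_*\in\cR$ \emph{stable} if, for each $\phi\in\ker D^{g_*}$, we have $\Pi^\gamma\phi\to\phi$ in $L^2$ as $\gamma\to g_*$ in $\cR$. The convergence then holds in $C^\infty_{\rm loc}$ as well, by elliptic estimates for $D^\gamma(\Pi^\gamma\phi-\phi)=(D^{g_*}-D^\gamma)\phi$.

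\begin{lemma}\label{stable}
A generic metric in $\cR$ is stable. For a stable metric $g_*$ we have $Q(\phi,\psi)=0$ on $U$ for all $\phi,\psi\in\ker D^{g_*}$.
\end{lemma}

\begin{proof}
For $\phi\in L^2$ the number $\|\Pi^\gamma\phi\|$ is the maximum of $\<\phi,\cdot\>_{L^2}$ on the unit ball of $\ker D^\gamma$. By \eqref{closed} it is upper semicontinuous in $\gamma$, hence continuous at generic $\gamma$. Using a countable dense subset of $L^2$ we see that at a generic $g_*$ it is continuous for all $\phi$. For $\phi\in\ker D^{g_*}$ we then have $\|\phi-\Pi^\gamma\phi\|^2=\|\phi\|^2-\|\Pi^\gamma\phi\|^2\to0$.

Now let $h$ have compact support in $U$ and put $\phi_\tau=\Pi^{g_*+\tau h}\phi$. Since $D^{g_*}$ is symmetric, $\int\<(D^{g_*+\tau h}-D^{g_*})\phi_\tau,\psi\>=0$. Divide by $\tau$, let $\tau\to0$, and use \eqref{variation}.
\end{proof}

\subsection{The energy-momentum tensor for generic metrics}\label{gauss}

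Put $m=n-1$. A \emph{Gauss frame} consists of local coordinates $(x^1,\dots,x^m,t)$ and an oriented orthonormal frame of the form
\[
e_a=\sum_{i\leq m}E_a^i\,\pa_i\quad(a\leq m),\qquad e_n=\pa_t .
\]
Gauss frames exist near every point. Conversely, each invertible matrix function $E$ defines a metric. In a Gauss frame we represent a spinor by its $V$-valued component function multiplied by $|\det E|^{-1/2}$, and we put $Q_{jk}=|\det E|^{-1}Q(\phi,\psi)(e_j,e_k)$.

For an $S$-spinor $\phi$, an $S'$-spinor $\psi$ and $l\geq1$, let $\cB_l$ be the following finite list of polynomials in $\phi,\psi$ and their coordinate derivatives:
\begin{itemize}
\item[(I)] $\<e_I\phi,\psi\>$ for $|I|\equiv3\bmod4$;
\item[(II)] the components of $(\pa^\beta|\phi|^2)\,\pa^{\beta'}\psi$ for $|\beta|,|\beta'|\leq l$;
\item[(III)] the $2\times2$ minors over $\K$ of the two vectors $(\pa^\beta\phi)_{|\beta|\leq l}$ and $(\pa^\beta\chi)_{|\beta|\leq l}$, where $\psi=J\chi$.
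\end{itemize}

\begin{proposition}\label{local}
For $n\geq2$ and $l\geq1$ there is a non-zero real polynomial $P(E)$ in the entries of $E$ and their derivatives with the following property. For each multi-index $\alpha$ and each $b\in\cB_l$ there is an identity
\begin{equation}\label{identity}
\big(b\;\pa^\alpha P(E)\big)^r=\sum_{\beta,j,k}c_{\beta jk}\,\pa^\beta Q_{jk},
\end{equation}
valid for all Gauss frames and all local harmonic spinors $\phi,\psi$. Here $r\geq1$, the sum is finite, and the $c_{\beta jk}$ are polynomials in $(\det E)^{-1}$ and in $E,\phi,\psi$ and their derivatives.
\end{proposition}

The proof is algebraic and is given in the appendix.

\section{Proof of Theorem \ref{main}}

We first prove \eqref{shape}. For $D$-minimality the cases (I), (II) and (III) then need separate arguments.

\subsection{Proof of \eqref{shape}, and of Theorem \ref{main} in dimensions $n\equiv3,5,6,7 \bmod 8$}

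\begin{proof}
Take $P$ from Proposition~\ref{local} with $l=1$. Consider the metrics in $\cR$ which have a Gauss frame with $P(E)\neq0$ on some ball $B\subset U$. This set is open, because the jets at a point of the normal coordinates of a fixed hypersurface, and of a frame obtained by Gram--Schmidt orthonormalization, depend continuously on the metric. It is dense, because the jet of $E$ at a point can be varied freely by compactly supported changes of $E$.

By Lemma~\ref{stable} a generic metric $\tilde g$ lies in this set and is stable. Then \eqref{identity} shows that all $b\in\cB_1$ vanish on $B$, for all $S$-spinors $\phi$ and $S'$-spinors $\psi$ in $\ker D^{\tilde g}$.

In case (I) take $\psi=\phi$. At each point of $B$ the value of $\phi$ is orthogonal to $\Cl_n^1\phi=e_n\Cl_n^0\phi$, which is all of $V$ unless this value is zero. So $\phi=0$ on $B$. In case (II) we get $|\phi|^2\psi=0$ on $B$. In case (III) the $1$-jets of any $\phi,\chi\in\ker T^{\tilde g}$ are $\K$-linearly dependent on $B$, so $\chi$ is a locally constant multiple of $\phi$ on $B\cap\{\phi\neq0\}$. In each case \eqref{shape} follows by unique continuation.

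In case (I), \eqref{shape} implies $D$-minimality. By the index theorem it does so in all cases if $M$ is compact.
\end{proof}

\subsection{A semi-Fredholm family}

From now on $M$ is non-compact and we are in case (II) or (III). Fix a stable metric $g_*$, an arbitrary metric $g_0\in\cR$, and an integer $d$ with $1\leq d\leq\dim_\R\ker T^{g_*}$. By Lemma~\ref{stable} it remains to show that
\begin{equation}\label{goal}
\dim_\R\ker T^{g_0}\geq d .
\end{equation}
In case (II) this is applied to both choices of $S$.

Choose $0\neq u_*\in\ker T^{g_*}$. By unique continuation there is $l\geq1$ such that $j^{l-1}(|u_*|^2)$ has no zero on $\overline U$. Let $P$ be the polynomial of Proposition~\ref{local} for this $l$. Choose $\delta>0$ so small that at each point of $\overline U$, for every spinor $w$,
\begin{equation}\label{delta}
|j^l(w-u_*)|\leq2\delta\quad\Longrightarrow\quad |j^{l-1}(|w|^2)|\geq\delta\ \text{ and }\ |j^{l-1}w|\geq8\delta .
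\end{equation}
By stability there are $k\geq l+n+2$ and a small $\eta>0$ with the following property. If $\gamma\in\cR$ and $\|\gamma-g_*\|_{C^k}<\eta$, then $\|\Pi^\gamma u_*-u_*\|_{C^{l+n+2}(U)}\leq\delta$, and $\|\Pi^\gamma\phi-\phi\|\leq\frac12\|\phi\|$ on a fixed $d$-dimensional subspace of $\ker T^{g_*}$. Let $\cN$ be the set of $C^k$-limits of these metrics $\gamma$. Passing to weak limits and using \eqref{closed}, we find for each $\gamma\in\cN$ a spinor $u^\gamma\in\ker T^\gamma$, and we have
\begin{equation}\label{persist}
\dim_\R\ker T^\gamma\geq d,\qquad \|u^\gamma\|\leq\|u_*\|,\qquad \|u^\gamma-u_*\|_{C^{l+n+1}(U)}\leq\delta .
\end{equation}

We will compare $g_0$ with a metric in $\cN$ for which \eqref{identity} gives information up to the edge of the region where the two metrics differ. As $P$ may vanish identically for $g_0$, we allow this metric to be only piecewise smooth.

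\begin{lemma}\label{choice}
There are a compact connected domain $\Omega\subset U$ with smooth non-empty boundary and a metric $g_1\in\cN$ with the following properties.
\begin{itemize}
\item[(a)] $g_1=g_0$ outside $\Omega$, and $g_1|_\Omega$ is smooth up to the boundary.
\item[(b)] $g_1+h\in\cN$ for all smooth $C^k$-small $h$ supported in the interior of $\Omega$.
\item[(c)] Let $t$ be the $g_1$-distance to $\pa\Omega$. A collar $\{0\leq t\leq t_0\}\subset\Omega$ is covered by finitely many compact sets, each carrying a Gauss frame of $g_1$ in which some derivative $\pa^\alpha P(E)$ has no zero.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $g'\in\cR$ with $\|g'-g_*\|_{C^k}<\eta/2$ such that $g'-g_0$ has compact support in $U$. Choose $\Omega$ containing this support in its interior. Cover $\pa\Omega$ by finitely many compact sets, each lying in a chart of $\pa\Omega$. Let $\Gamma$ be one of them, and let $E$ be a Gauss frame of $g'$ near $\Gamma$ in which $t$ is the distance to $\pa\Omega$.

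Fix an integer $\nu>k$, and let $P'$ be the homogeneous part of highest degree of $P$. As $p$ runs through the polynomial matrices in $(x,t)$, the finite jets of $t^\nu p$ at a point with $t=1$ take all values. So we can choose $p$ such that $P'(t^\nu p)$ is a non-zero polynomial in $(x,t)$, and then $\alpha$ such that $\pa^\alpha P'(t^\nu p)$ is a non-zero constant. For large $\lambda$ the function $\pa^\alpha P(E+\lambda t^\nu p)$ has no zero on $\Gamma$. On the side $t\geq0$ replace $E$ by
\[
E+\lambda\,\zeta_1(x)\,\zeta_2(t/\tau)\,t^\nu p,
\]
where $\zeta_1,\zeta_2$ are cut-off functions equal to $1$ near $\Gamma$ and near $0$. The resulting change of the metric is $O(\tau)$ in $C^k$. It vanishes to order $\nu$ at $\pa\Omega$, so it is a $C^k$-limit of smooth tensors supported in the interior of $\Omega$. Near $\pa\Omega$ the function $t$ is still the distance to $\pa\Omega$.

Treat the sets $\Gamma$ one after another. At each step take $\tau$ small, and take $\nu$ so large that the finitely many derivatives along $\pa\Omega$ used in earlier steps are unchanged. The final metric has distance less than $\eta$ from $g_*$ and satisfies (a)--(c).
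\end{proof}

Write $T=T^{g_1}$, $D=D^{g_1}$ and $u=u^{g_1}$. Put $Z=0$ in case (II) and $Z=J\K u$ in case (III). Then $Z\subset\ker T^*$.

Extend $g_1|_\Omega$ smoothly over an outer collar so that it becomes a product near the new boundary. The double of this manifold has an invertible Dirac operator, see \cite[Chapter 9]{BW} or \cite[Section 2.2]{ADH2}. Composing the inverse with a Sobolev extension operator gives a right inverse $G$ of $D$ on $\Omega$ which is bounded $H^j(\Omega)\to H^{j+1}(\Omega)$ for all $j\geq0$. We also get
\begin{equation}\label{inj}
\|\phi\|\leq C\|D\phi\|\qquad\text{for $\phi$ supported in the interior of }\Omega .
\end{equation}
For $\psi\in\dom T^*$ the spinor $\psi^0:=\psi-G(T^*\psi|_\Omega)\in L^2(\Omega)$ is harmonic in the interior of $\Omega$, and $\|\psi-\psi^0\|_{L^2(\Omega)}\leq C\|T^*\psi\|$.

\begin{lemma}\label{estimate}
There are $q,C$ such that for each $\psi\in\dom T^*$ some $z\in Z$ satisfies
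\[
|\psi^0-z|\leq C\,t^{-q}\,\|T^*\psi\|\qquad\text{in the interior of }\Omega .
\]
\end{lemma}

\begin{proof}
For $y$ in the open collar $\{0<t<t_0\}$ put $\rho(y)=\min\{t,t_0-t\}$ and
\[
N(y)=\min_{z\in Z}|j^l(\psi^0-z)(y)| ,
\]
and let $z_y$ be the minimizer. All constants and exponents below are independent of $\psi$ and $y$.

\emph{Step 1.} If $c$ is a path of bounded length from $y$ to $y'$ in the collar, then
\begin{equation}\label{path}
|(\psi^0-z_y)(y')|\leq C\sup_c N .
\end{equation}
This is trivial if $Z=0$. Otherwise let $\hat z_y\in Z$ minimize $|j^{l-1}(\psi^0-z)(y)|$. For fixed $z\in Z$ the difference $\hat z_y-z$ is a linear function of $j^{l-1}(\psi^0-z)(y)$, with coefficients bounded in $C^1$ by \eqref{delta}. Differentiating in $y$ and then taking $z=z_y$ gives $|\hat z_y-z_y|+|d_y\hat z_y|\leq CN(y)$. Integration along $c$ gives $|z_y-z_{y'}|\leq C\sup_cN$, and \eqref{path} follows.

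\emph{Step 2.} Fix $y$, write $\rho=\rho(y)$, and let $B\subset B'$ be the balls of radii $\rho/4$ and $\rho/2$ about $y$. We claim that there are $\kappa>0$ and $\theta\in(0,1)$ such that for every $\ep>\|T^*\psi\|$
\begin{equation}\label{interp}
N(y)\leq C\rho^{-\kappa}\,\ep^\theta\,\big(\ep+\sup_{B'}N\big)^{1-\theta}.
\end{equation}
After subtracting $z_y$ from $\psi$ and scaling we may assume $z_y=0$ and $\ep+\sup_{B'}N=1$. Then $|\psi^0|\leq C$ on $B'$ by \eqref{path}.

Let $\cC$ be the set of harmonic $S$-spinors $w$ on the interior of $\Omega$ with $|j^l(w-u_*)|\leq2\delta$ everywhere. It is convex, and compact in $C^\infty_{\rm loc}$. Let $h$ be smooth with support in $B$ and $\|h\|_{C^k}\leq1$. Let $0<\tau\leq\tau_0$, where $\tau_0$ is a small constant. Put $v=u^{g_1+\tau h}$ and $W=T^{g_1+\tau h}-T$. Then $Tv=-Wv$, so
\begin{equation}\label{test}
\Big|\int\<Wv,\psi^0\>\Big|\leq\Big|\int_M\<v,T^*\psi\>\Big|+\|Wv\|\,\|\psi-\psi^0\|_{L^2(\Omega)}\leq C\ep .
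\end{equation}
The spinor $w=v+GWv$ is harmonic on $\Omega$. By \eqref{persist},
\[
\|w-v\|_{C^l(\Omega)}\leq C\|Wv\|_{H^{l+n}(\Omega)}\leq C\tau ,
\]
so $w\in\cC$ if $\tau_0$ is small. By \eqref{variation},
\[
\int\<Wv,\psi^0\>=\int\<Ww,\psi^0\>+O(\tau^2)=-\frac\tau2\int\<h,Q(w,\psi^0)\>\,dv^{g_1}+O(\tau^2).
\]
Take $\tau=\tau_0\sqrt\ep$ and use \eqref{test}. We have shown that for each $h$ as above there is $w\in\cC$ with
\begin{equation}\label{weak}
\int\<h,Q(w,\psi^0)\>\,dv^{g_1}\leq C\sqrt\ep .
\end{equation}
The left side is bilinear in $(h,w)$, the tensors $h$ form a convex set, and $\cC$ is compact and convex. By the minimax theorem \cite{Si} a single $w\in\cC$ satisfies \eqref{weak} for all $h$. We fix this $w$ and write $Q=Q(w,\psi^0)$.

Interior estimates give $|\nabla^jw|+|\nabla^j\psi^0|\leq C_j\rho^{-j}$ on $B$, hence $|\nabla^jQ|\leq C_j\rho^{-j-1}$. Apply \eqref{weak} to suitable multiples of the $j$-th derivatives of a mollifier of width $\sigma\rho$ at $y$, where $\sigma$ is small. This gives
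\[
|\nabla^jQ(y)|\leq C_j\big(\sqrt\ep\,(\sigma\rho)^{-n-k-j}+\sigma\rho^{-j-1}\big).
\]
Choose $\sigma$ to be a small constant times a small positive power of $\ep$. Then the finitely many derivatives of $Q$ which occur in \eqref{identity} are bounded at $y$ by $C\rho^{-\kappa'}\ep^{\theta'}$, for some $\kappa',\theta'>0$. The coefficients in \eqref{identity} are bounded by a constant times a power of $\rho^{-1}$. By Lemma~\ref{choice}(c) we obtain
\[
|b(w,\psi^0)(y)|\leq C\rho^{-\kappa}\ep^\theta\qquad\text{for all }b\in\cB_l .
\]
It remains to see that $N(y)\leq C\max_b|b(w,\psi^0)(y)|$. Coordinate jets and the jets $j^l$ are related by linear maps which are uniformly bounded together with their inverses. So in case (II) this follows from \eqref{delta}. In case (III) write $\psi^0=J\chi$. At $y$ the jet $j^l\chi$ has length $N(y)$ and is orthogonal to $\K j^lu$, while $|j^l(w-u)|\leq3\delta\leq\frac12|j^lw|$. Hence $|j^lw\wedge j^l\chi|\geq\frac12|j^lw|\,N(y)\geq4\delta N(y)$. This proves \eqref{interp}.

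\emph{Step 3.} Take an integer $q\geq\max\{\kappa/\theta,\,l+n\}$ and put $\Lambda=\sup\rho^qN$. This is finite, since $\psi^0$ is harmonic and square integrable. On $B'$ the function $\rho$ is at least $\rho(y)/2$. So \eqref{interp} gives $\Lambda\leq C\ep^\theta(\ep+\Lambda)^{1-\theta}$, and hence $\Lambda\leq C\ep$. Thus
\[
N\leq C\rho^{-q}\|T^*\psi\| .
\]
By \eqref{path}, for each component $\Gamma_i$ of $\{0<t\leq t_0/2\}$ there is $z_i\in Z$ with $|\psi^0-z_i|\leq Ct^{-q}\|T^*\psi\|$ on $\Gamma_i$.

\emph{Step 4.} Subtracting $z_1$ from $\psi$, we may assume $z_1=0$. Apply \eqref{inj} to $\psi^0$ times a cut-off function which equals $1$ for $t\geq t_0/3$ and $0$ for $t\leq t_0/4$, and then use interior estimates. We get
\[
|\psi^0|\leq Ct^{-q}\Big(\|T^*\psi\|+\sum_i|z_i|\Big)
\]
on the whole interior of $\Omega$. Finally, $\sum|z_i|\leq C\|T^*\psi\|$. Otherwise there would be a sequence of spinors $\psi$ with $z_1=0$, $\sum|z_i|=1$ and $T^*\psi\to0$. A subsequence of the $\psi^0$ would converge to a harmonic spinor which vanishes on $\Gamma_1$ and equals a non-zero element of $Z$ on another $\Gamma_i$. Since $\Omega$ is connected, this contradicts unique continuation.
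\end{proof}

For a positive integer $s$ let $Y$ be the space of $S'$-spinors in $H^s(\Omega)$, and let
\[
X=\{v\in\dom T\mid Tv=0\text{ outside }\Omega,\ v|_\Omega\in H^{s+1}(\Omega)\}.
\]
This is a Hilbert space with squared norm $\|v\|^2+\|v\|^2_{H^{s+1}(\Omega)}$. For $\tau\in[0,1]$ the metrics $g_\tau=(1-\tau)g_0+\tau g_1$ agree outside $\Omega$. So the $T^{g_\tau}$ restrict to a norm-continuous family $T_\tau\colon X\to Y$, and $\ker T_\tau\subset\ker T^{g_\tau}$.

\begin{proposition}\label{fredholm}
Let $s$ be large. Then $\ker T_1=\ker T$, and the range of $T_1$ consists of all $f\in Y$ which are orthogonal to $Z$ in $L^2(\Omega)$. Each $T_\tau$ has closed range of finite codimension. Consequently $\ind T_\tau\in\mathbb Z\cup\{+\infty\}$ is independent of $\tau$.
\end{proposition}

\begin{proof}
Suppose that $v\in\dom T$ and that $Tv$ is the extension by zero of an element of $Y$. The coefficients of $T$ are $C^1$, and smooth up to $\pa\Omega$ from either side. Difference quotients show that the tangential derivatives of $v$ of order at most $s$ are in $H^1$ near $\pa\Omega$. In $\Omega$ the equation expresses normal derivatives through tangential ones. Hence $v\in X$. In particular $\ker T_1=\ker T$.

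The range of $T_1$ is orthogonal to $Z\subset\ker T^*$. For the converse we use a device of Bell \cite{Be}. Let $f\in Y$ be orthogonal to $Z$. Since the coefficient of $\pa_t$ in $D$ is invertible, we can solve successively for $\xi_1,\dots,\xi_q$ so that $\xi=\zeta(t)\sum_{j=1}^qt^j\xi_j(x)$, with a cut-off function $\zeta$, satisfies
\[
|f-D\xi|\leq Ct^q\|f\|_{H^s}\qquad\text{on }\Omega .
\]
This is where $s$ must be large. As $\xi$ vanishes on $\pa\Omega$, the spinor $D\xi$ is orthogonal to all harmonic spinors in $L^2(\Omega)$. For $\psi\in\dom T^*$, with $z$ as in Lemma~\ref{estimate}, we get
\[
\Big|\int_\Omega\<f,\psi\>\Big|\leq\Big|\int_\Omega\<f-D\xi,\psi^0-z\>\Big|+\Big|\int_\Omega\<f,\psi-\psi^0\>\Big|\leq C\|f\|_{H^s}\|T^*\psi\| .
\]
So there is $v\in L^2(M)$ with $\int_M\<v,T^*\psi\>=\int_\Omega\<f,\psi\>$ for all $\psi\in\dom T^*$. Since $T^{**}=T$, this means $v\in X$ and $T_1v=f$.

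Now fix $\tau$. Let $F\colon Y\to X$ be bounded with $T_1F-1$ of finite rank. Let $F'$ be a properly supported parametrix of $T^{g_\tau}$ on the interior of $\Omega$. Let $\zeta\colon\Omega\to[0,1]$ be smooth, equal to $1$ near $\pa\Omega$, and supported in $\{t<\sigma\}$. Modulo compact operators on $Y$ we have
\begin{equation}\label{param}
T_\tau\big(F\zeta+F'(1-\zeta)\big)\equiv1+(T_\tau-T_1)F\zeta .
\end{equation}
Let $f_j\rightharpoonup0$ in $Y$ with $\|f_j\|_Y\leq1$, and put $v_j=F\zeta f_j$. By Rellich's lemma, terms in which a derivative falls on $\zeta$ or on a coefficient tend to zero. Thus $\limsup\|v_j\|_X\leq\|F\|$, and interior estimates give $v_j\to0$ in $H^{s+1}(\{t\geq2\sigma\})$. It follows that
\[
\limsup_j\|(T_\tau-T_1)v_j\|_Y\leq C\|F\|\sup_{t\leq2\sigma}|g_0-g_1| ,
\]
with $C$ independent of $\sigma$. Since $g_0=g_1$ on $\pa\Omega$, the last term of \eqref{param} has essential norm less than $1$ for small $\sigma$. Then the operator \eqref{param} is Fredholm, so the range of $T_\tau$ has finite codimension and is closed. The last claim is the stability of the index of semi-Fredholm operators \cite[Theorem IV.5.17]{Ka}.
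\end{proof}

\subsection{Proof of Theorem \ref{main} in dimensions $n\equiv0,4\bmod 8$}

\begin{proof}
Here $Z=0$, so $T_1$ is surjective. By Proposition~\ref{fredholm} and \eqref{persist},
\[
\dim_\R\ker T^{g_0}\geq\ind_\R T_0=\ind_\R T_1=\dim_\R\ker T^{g_1}\geq d .
\]
This is \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main} in dimensions $n\equiv1,2\bmod 8$}

\begin{proof}
Let $(\cdot,\cdot)\colon Y\times X\to\K$ be the $\K$-bilinear pairing with real part $\int_\Omega\<f,Jv\>$. Since $D^{g_\tau}$ is symmetric and commutes with the skew map $J$, the form $(T_\tau v,v')$ on $X$ is alternating. If $(Y,v)=0$, then $v$ vanishes on $\Omega$, so it is harmonic for the smooth metric $g_0$, and $v=0$. Therefore the pairing embeds $\ker T_\tau$ in the dual of the cokernel of $T_\tau$.

The cokernel of $T_1$ has $\K$-dimension $1$, and $\dim_\R\ker T_1\geq d\geq1$. It follows that $\dim_\K\ker T_1=1$ and $d\leq\dim_\R\K$. Moreover all $T_\tau$ are Fredholm of index $0$.

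Fix $\tau'\in[0,1]$ and a $\K$-linear complement $Y'$ of the range of $T_{\tau'}$. The pairing between $Y'$ and $\ker T_{\tau'}$ is non-degenerate. For $\tau$ near $\tau'$ the spaces $X_\tau=T_\tau^{-1}(Y')$ form a continuous family of constant finite dimension with $X_{\tau'}=\ker T_{\tau'}$. So they too are paired non-degenerately with $Y'$. Hence $\ker T_\tau$ is the radical of the alternating form $(T_\tau v,v')$ on $X_\tau$, and has even codimension in $X_\tau$.

Thus the parity of $\dim_\K\ker T_\tau$ is locally constant, and $\dim_\K\ker T_0$ is odd. We conclude that $\dim_\R\ker T^{g_0}\geq\dim_\R\K\geq d$, which is \eqref{goal}.
\end{proof}

\appendix

\section{The algebra of harmonic spinors with vanishing energy-momentum tensor}

Here we prove Proposition~\ref{local}. We work in a Gauss frame with the conventions of Section~\ref{gauss}. The indices $a,b,c,i$ run from $1$ to $m$. Put $f_a=e_ne_a$. These elements anticommute and have square $-1$. Put
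\[
\varsigma(\phi,\psi)=\<e_n\phi,\psi\>,\qquad\text{so that}\qquad \varsigma(f_a\phi,\psi)=\varsigma(\phi,f_a\psi).
\]
Define the matrix $L$ by $\pa_tE_a^i=\sum_bL_{ab}E_b^i$, or briefly $\pa_tE=LE$, and let $K$ be its symmetric part.

Let $C_{jkp}$ be the sum of $\<[e_j,e_k],e_p\>$ over the cyclic permutations of $j,k,p$. By the Koszul formula the Dirac operator is
\[
e_n\pa_t+\sum_{a,i}e_a\big(E_a^i\pa_i+\tfrac12(\pa_iE_a^i)\big)+\tfrac14\sum_{j<k<p\leq n}C_{jkp}\,e_je_ke_p ,
\]
and $C_{abn}=L_{ab}-L_{ba}$. So a spinor is harmonic if and only if
\begin{equation}\label{evolution}
\pa_t\phi=\cA_E\phi-\tfrac14\sum_{a<b}(L_{ab}-L_{ba})f_af_b\phi ,
\end{equation}
where
\[
\cA_E=\sum_{a,i}f_a\big(E_a^i\pa_i+\tfrac12(\pa_iE_a^i)\big)+\tfrac14\sum_{a<b<c}C_{abc}\,f_af_bf_c .
\]
The only term of $\nabla_{e_b}$ which contains a $t$-derivative is $\frac12\sum_cK_{bc}e_ce_n$. Let $\omega$ be the skew matrix with $\omega_{ab}=\varsigma(f_af_b\phi,\psi)$ for $a\neq b$. Then
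\begin{equation}\label{Qab}
Q_{ab}=\tfrac14[\omega,K]_{ab}+(\text{terms in $E,\phi,\psi$ and their $x$-derivatives}).
\end{equation}

We now treat the jets as indeterminates. Let $R_0$ be the polynomial ring over $\C$ in the real components of $E,\phi,\psi$ and all their $x$-derivatives, with $\det E$ inverted. Let $R$ be the polynomial ring over $R_0$ in the \emph{$L$-variables} $\pa^\alpha L_{ab}$, $\alpha\in\mathbb N_0^n$. The equation $\pa_tE=LE$ and equation \eqref{evolution} for $\phi$ and $\psi$ define commuting derivations $\pa_1,\dots,\pa_m,\pa_t$ on $R$. The subring $R_E$ generated by the variables coming from $E$ and $L$ is the ring of polynomials in all derivatives of $E$, with $\det E$ inverted. An ideal is \emph{differential} if it is stable under the derivations. Let $\mathfrak a$ be the differential ideal generated by the $Q_{jk}$.

In the next three lemmas $\fp$ is a differential prime ideal with
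\[
\mathfrak a\subset\fp,\qquad \fp\cap R_E=0,
\]
and $\mathbb F$ is the field of fractions of $R/\fp$.

\begin{lemma}\label{independent}
In $\mathbb F$ the $L$-variables are algebraically independent over the image of $R_0$.
\end{lemma}

\begin{proof}
Order the variables $\pa^\alpha L_{ab}$ lexicographically by $(\alpha_n,\alpha_1,\dots,\alpha_m,a,b)$, where $\alpha_n$ counts $t$-derivatives. Give $\pa^\alpha L_{ab}$ the weight $|\alpha|+1$, and give a variable of $R_0$ its order as weight. A derivation raises the largest weight occurring in a polynomial by at most one.

Suppose the lemma is false. Then there are an $L$-variable $z$ and a polynomial $H\in\fp$ in $z$ and smaller $L$-variables, with coefficients in $R_0$, such that $\pa H/\pa z\notin\fp$. Let $w$ be the largest weight in $H$. For $\beta\neq0$,
\[
\pa^\beta H=\frac{\pa H}{\pa z}\,\pa^\beta z+H_\beta ,
\]
where $H_\beta$ contains only $L$-variables smaller than $\pa^\beta z$. Here we use that $\pa^\beta$, applied to an element of $R_0$, produces only $L$-variables with fewer than $\beta_n$ derivatives in $t$.

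Let $\mathbb F_j\subset\mathbb F$ be generated by the variables of weight at most $w+j$. Let $\ell_j$ be the number of $L$-variables among them. The number of the others is $O(j^{n-1})$. Each $\pa^\beta z$ with $0<|\beta|\leq j$ is a rational function of these others and of smaller $L$-variables of weight at most $w+j$. So the transcendence degree of $\mathbb F_j$ over $\C$ is at most
\[
\ell_j-\binom{j+n}{n}+O(j^{n-1}),
\]
which is less than $\ell_j$ for large $j$. This contradicts $\fp\cap R_E=0$.
\end{proof}

\begin{lemma}\label{bilinear}
For every symmetric $A\in\Cl_n^1$ and all $a,i$, the ideal $\fp$ contains
\[
\<A\phi,\psi\>\qquad\text{and}\qquad \<Af_a\pa_i\phi,\psi\>+\<A\phi,f_a\pa_i\psi\> .
\]
\end{lemma}

\begin{proof}
Put $\fp_0=\fp\cap R_0$. By Lemma~\ref{independent}, substituting complex numbers for the $L$-variables maps $\fp$ into $\fp_0$. Apply this to $\pa_tH$ with $H\in\fp_0$.

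Substituting $L=0$ shows that $\fp_0$ is stable under the derivation $\Xi$ of $R_0$ which commutes with the $\pa_i$ and satisfies $\Xi E=0$, $\Xi\phi=\cA_E\phi$, $\Xi\psi=\cA_E\psi$.

For a matrix $\Theta(x)$ with polynomial entries, let $\Xi_\Theta$ be the derivation of $R_0$ which annihilates the spinor variables and acts on the jet of $E$ as left multiplication by the jet of $\Theta$ at $0$. The last term of \eqref{evolution} vanishes for symmetric $L$. So substituting the jet of a symmetric $\Theta$ for that of $L$ shows that $\fp_0$ is stable under $\Xi+\Xi_\Theta$, hence under $\Xi_\Theta$. Now $[\Xi_\Theta,\Xi_{\Theta'}]=\Xi_{[\Theta',\Theta]}$, and symmetric matrices and their commutators span all matrices. Thus $\fp_0$ is stable under every $\Xi_\Theta$.

Since $E$ is invertible, each partial derivative $\pa H/\pa(\pa^\alpha E_a^i)$ is an $R_0$-linear combination of elements $\Xi_\Theta H$. So $\fp_0$ is stable under these partial derivatives. Clearing denominators and using Taylor's formula, we conclude that $\fp_0$ is stable under substituting any numerical jet with $\det E\neq0$ for the jet of $E$.

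Let $\mathcal M$ be the space of $B\in\Cl_n^0$ with $\varsigma(B\phi,\psi)\in\fp$. For $B\in\mathcal M$ we have shown that
\[
\varsigma(B\cA_E\phi,\psi)+\varsigma(B\phi,\cA_E\psi)\in\fp
\]
for every numerical $1$-jet of $E$ with $\det E\neq0$. Start from the jet of the constant identity matrix and change one of the numbers $E_a^i$, $\pa_aE_a^a$ or $\pa_aE_b^c$, with $a,b,c$ distinct. This changes $\cA_E$ by a non-zero multiple of $f_a\pa_i$, $f_a$ or $f_af_bf_c$, respectively. As $f_af_bf_c$ is skew for $\varsigma$, we get
\begin{gather}
\varsigma(Bf_a\pa_i\phi,\psi)+\varsigma(B\phi,f_a\pa_i\psi)\in\fp,\label{first}\\
Bf_a+f_aB\in\mathcal M,\qquad [B,f_af_bf_c]\in\mathcal M.\label{second}
\end{gather}

By \eqref{Qab} and Lemma~\ref{independent}, the skew matrix $\omega$ commutes modulo $\fp$ with all symmetric matrices. So it vanishes modulo $\fp$, that is, $f_I\in\mathcal M$ for $|I|=2$. By \eqref{second} we can add one new index to a monomial of even degree in $\mathcal M$, and three new indices to one of odd degree. By induction $f_I\in\mathcal M$ whenever $|I|\equiv2,3\bmod4$. Up to sign, the corresponding elements $e_nf_I$ are all the monomials of $\Cl_n$ of degree $3$ mod $4$. These span the symmetric odd elements. This proves the first claim, and \eqref{first} gives the second.
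\end{proof}

\begin{lemma}\label{list}
The ideal $\fp$ contains $\cB_l$.
\end{lemma}

\begin{proof}
Case (I) is contained in Lemma~\ref{bilinear}.

In case (II), a monomial $e_I$ with $|I|\equiv1\bmod4$ acts on $S$ like the complementary monomial, up to sign. Hence $\<e_I\phi,\psi\>\in\fp$ for all odd $|I|$. For a real vector $\phi\in S$ the endomorphism $\psi\mapsto\sum_{|I|\text{ odd}}\<e_I\phi,\psi\>e_I\phi$ of $S'$ is symmetric and commutes with $\Cl_n^0$. So it is a scalar, and taking the trace shows that the scalar is a fixed positive multiple of $|\phi|^2$. Thus $|\phi|^2\psi=0$ over $\mathbb F$. One of the two factors vanishes, together with all its derivatives.

In case (III) write $\psi=J\chi$. Using a $\K$-basis of $S$, regard $\phi$ and $\chi$ as vectors over $\mathbb F$. We may assume $\phi\neq0$. By Lemma~\ref{bilinear} and Section~\ref{real},
\[
\phi\wedge\chi=0,\qquad f_a\pa_i\phi\wedge\chi+\phi\wedge f_a\pa_i\chi=0 .
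\]
So $\chi=\mu\phi$ with $\mu\in\mathbb F$, and $(\pa_i\mu)\,\phi\wedge f_a\phi=0$. If $n>2$, the invertible anticommuting maps $f_1,f_2$ have no common eigenvector, and hence $\pa_i\mu=0$.

If $n=2$, then $S=\C$, the element $f_1$ acts as $\pm\sqrt{-1}$, and $\<e_2\phi,J\chi\>=\operatorname{Re}(\lambda\phi\chi)$ with a constant $\lambda\neq0$. Put $\Delta=E_1^1(\chi\pa_1\phi-\phi\pa_1\chi)$. The definition of $Q$ and \eqref{evolution} give $Q_{11}=-\frac12\operatorname{Re}(\lambda f_1\Delta)$ and $Q_{12}=\frac12\operatorname{Re}(\lambda\Delta)$. So $\Delta\in\fp$, and again $\pa_1\mu=0$.

Both $\phi$ and $\mu\phi$ solve \eqref{evolution}, so also $\pa_t\mu=0$. Hence $\pa^\beta\chi=\mu\,\pa^\beta\phi$ for all $\beta$, and all minors vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Every prime ideal $\mathfrak q\supset\mathfrak a$ contains a differential prime ideal which contains $\mathfrak a$, namely the kernel of the Taylor homomorphism
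\[
R\to(R/\mathfrak q)[[y_1,\dots,y_n]],\qquad H\mapsto\sum_\alpha(\pa^\alpha H)\,y^\alpha/\alpha! .
\]
Let $b\in\cB_l$. Suppose that the multiplicative set $\{Hb^j\mid 0\neq H\in R_E,\ j\geq0\}$ does not meet $\mathfrak a$. Then it also misses a prime ideal containing $\mathfrak a$, and hence a differential one. This contradicts Lemma~\ref{list}. So $P_b\,b\in\sqrt{\mathfrak a}$ for some non-zero $P_b\in R_E$.

Let $P$ be the product of all $P_b$ and their complex conjugates, multiplied by a power of $\det E$ to clear denominators. A differential prime ideal containing $\mathfrak a$ contains $P$ or $b$, and so it contains $b\,\pa^\alpha P$. Therefore $b\,\pa^\alpha P$ lies in every prime ideal containing $\mathfrak a$, and some power of it lies in $\mathfrak a$. Evaluating on a Gauss frame and two harmonic spinors gives \eqref{identity}.
\end{proof}

\end{document}
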